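# Rigid lid limit in shallow water with waves of finite amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the rigid lid limit of the two-dimensional Green–Naghdi equations when only the current is slow. Its Froude number $\epsilon$ tends to zero, while the surface waves keep an amplitude that does not depend on $\epsilon$. In the usual scaling of this limit the data are then of size $1/\epsilon$. We prove that, if the amplitude is below a fixed threshold, the solutions exist on any prescribed time interval for $\epsilon$ small enough and converge to a solution of the incompressible Euler equations. The initial datum of the limit is not given by the Leray projection: the vorticity is first rearranged by the total drift that the departing waves impart to the fluid.

## 1. Introduction

We consider the Green–Naghdi equations over a flat bottom, in the scaling used by Melinand [Mel]:
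$$
\begin{cases}\epsilon\partial_t\zeta+\nabla\cdot(hV)=0,\\ \epsilon(1+\mu\mathcal T[h])\partial_tV+\nabla\zeta+\epsilon(V\cdot\nabla)V+\epsilon\mu\mathcal Q[h](V)=0.\end{cases}\tag{1.1}
$$
Here $x\in\mathbb R^2$, $h=1+\epsilon\zeta$ is the depth, $V$ is the horizontal velocity, $\mu$ is the shallowness parameter, and
$$
\mathcal T[h]V=-\frac1{3h}\nabla(h^3\nabla\cdot V),\qquad \mathcal Q[h](V)=-\frac1{3h}\nabla\Big(h^3\big(V\cdot\nabla(\nabla\cdot V)-(\nabla\cdot V)^2\big)\Big).
$$
Time is measured on the scale of the current, whose Froude number is $\epsilon$. The rigid lid approximation replaces (1.1), for small $\epsilon$, by
$$
\partial_t\tilde V+(\tilde V\cdot\nabla)\tilde V+\nabla P=0,\qquad\nabla\cdot\tilde V=0.\tag{1.2}
$$
It is justified in [Mel], with rates, for solutions that are bounded in a Sobolev space uniformly in $\epsilon$ on a given time interval. The limit then starts from the Leray projection of the initial velocity. Under such a bound the surface deformation $\epsilon\zeta$ is of size $\epsilon$ from the beginning. However, the physical reason for the approximation is that currents are slow, not that the sea is calm.

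This paper removes the link between the two sizes. We keep $\epsilon\zeta$ and the potential part of $\epsilon V$ of fixed size as $\epsilon\to0$. The local theory [DI] then gives an existence time of order $\epsilon$ only. We show that the existence time tends to infinity, and we identify the limit. During an initial layer the waves leave and displace the fluid particles by a diffeomorphism $\mathbf X_\infty$. After this layer the flow follows (1.2), starting from the initial vorticity transported by $\mathbf X_\infty$.

The problem is close to the low Mach number limit with ill-prepared data [Uka, DH], and to the rigid lid limit of the shallow water equations [BM]. In these works the fast waves have an amplitude that vanishes in the limit. This cannot be avoided when $\mu=0$, since small waves of fixed amplitude develop singularities after a time of order $\epsilon$ [Ali]. For dispersive shallow water systems, existence times have been extended by energy methods and Strichartz estimates; see [DI, ST], and [FM] for the water waves equations. Small irrotational water waves are global in three dimensions: see [Wan] for finite depth and [IPT] for nonlocalized data.

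The closest results with vorticity are those of Ionescu and Lie [IL] for the Euler–Maxwell system and of Ginsberg and Pusateri [GP] for gravity waves. They give a lifespan which is, exactly or almost, inversely proportional to the size of the vorticity, independently of the size of the small irrotational part. In our scaling this corresponds to a short interval $[0,c]$ at best. Here every interval $[0,T]$ is reached and the dynamics on it is determined.

The proof has three ingredients.

1. We bound the waves in $L^2_tL^\infty_x$, uniformly with respect to the length of the time interval. For this we combine spherically averaged Strichartz estimates, in the spirit of [Tao, GLNW], with the function spaces and the modulation analysis used for the KP-II equation in [HHK]. At high frequency we use a normal form [Sha] inside the energy, as in [HITW].
2. We follow the potential vorticity in coordinates that move with the waves, an idea which goes back to the Lagrangian mean of [AM]. In these coordinates the waves contribute a velocity that is integrable in time.
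3. The current may amplify the highest Sobolev norms of the waves by a large factor. We let these norms grow, and show by interpolation that slightly lower ones remain small.

Section 2 contains the statements and a reformulation of the system. The waves are estimated in Section 3 and the vorticity in Section 4. The theorems are proved in Section 5. Tame estimates and linear dispersive estimates are collected in Appendices A and B.

### Notations

- $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, $x^\perp=(-x_2,x_1)$, $\mathbb P=\nabla^\perp\Delta^{-1}\nabla^\perp\cdot$ and $\mathbb Q=1-\mathbb P$. We write $w^+=w$ and $w^-=\bar w$.
- $\|w\|_{\mathcal H^s}=\|w\|_{H^s}+\||D|^{-1/2}w\|_{L^2}$, and $C^s_*$ is the Zygmund space.
- $\Omega=x^\perp\cdot\nabla$ on functions, and $\Omega Z=x^\perp\cdot\nabla Z-Z^\perp$ on vector fields. Thus $\Omega$ commutes with $\nabla$, $\nabla^\perp$, $\nabla\cdot$ and radial Fourier multipliers.
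- $M,N$ belong to $2^{\mathbb Z}$. The Littlewood–Paley projector $P_N$ has a radial symbol $\varphi_N$ supported in $\{N/2\le|\xi|\le2N\}$. We write $w_N=P_Nw$, $w_{\le N}=\sum_{M\le N}w_M$ and $\tilde w_N=\sum_{N/4\le M\le4N}w_M$.
- $L^p_rL^q_\theta$ refers to polar coordinates, with the measure $r\,dr\,d\theta$.

## 2. The Green–Naghdi equations with large data

We describe the velocity through $v=(1+\mu\mathcal T[h])V$, and we write $v=\nabla\psi+\mathbb Pv$. We set
$$
\|(\eta,\psi)\|_s=\|\eta\|_{\mathcal H^s}+\|\nabla\psi\|_{\mathcal H^{s-1}},\qquad |||(\eta,\psi)|||=\|(\eta,\psi)\|_{62}+\|(\Omega\eta,\Omega\psi)\|_{12},
$$
and $X^n=\{(\zeta,V)\in H^n\times H^n:\nabla\cdot V\in H^n\}$. The first statement defines the drift.

**Theorem 2.1.** *Let $\mu\in(0,1]$. There is $a>0$, depending only on $\mu$, with the following property. If $|||(\eta_0,\psi_0)|||\le a$, then (1.1) with $\epsilon=1$ and $(\zeta,v)|_{t=0}=(\eta_0,\nabla\psi_0)$ has a unique solution $(\eta^0,U^0)\in C(\mathbb R^+;X^{62})$, for which $v=\nabla\psi^0$ at all times. As $t\to\infty$, the flow $\mathbf X^0(t)$ of $U^0$ converges uniformly, together with its gradient, to a $C^{17}$ diffeomorphism $\mathbf X_\infty$ of $\mathbb R^2$, and $\det\nabla\mathbf X_\infty=1+\eta_0$.*

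Our main result is the following.

**Theorem 2.2.** *Let $\mu$ and $a$ be as above. Let $(\eta_\epsilon,\psi_\epsilon)_{0\le\epsilon\le1}$ satisfy*
$$
|||(\eta_\epsilon,\psi_\epsilon)|||\le a,\qquad d_\epsilon:=\|(\eta_\epsilon-\eta_0,\psi_\epsilon-\psi_0)\|_{10}\xrightarrow[\epsilon\to0]{}0 .
$$
*Let $\omega_0\in C_c^\infty(\mathbb R^2)$ have mean zero, and let $T>0$. There are $\epsilon_0,K>0$, depending only on $\mu,T,\omega_0$, such that for $0<\epsilon\le\epsilon_0$ System (1.1) with*
$$
\zeta|_{t=0}=\frac{\eta_\epsilon}{\epsilon},\qquad v|_{t=0}=\frac{\nabla\psi_\epsilon}{\epsilon}+\nabla^\perp\Delta^{-1}\omega_0
$$
*has a unique solution in $C([0,T];X^{62})$. It satisfies*
$$
\sup_{t\in[0,T]}\big\|\epsilon(\zeta,\psi)(t)-(\eta^0,\psi^0)(t/\epsilon)\big\|_{10}\le K\big(d_\epsilon+\epsilon^{1/122}\big).\tag{2.1}
$$
*Let $\tilde V$ be the global solution of (1.2) with initial vorticity*
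$$
\tilde\omega_0=\Big(\frac{\omega_0}{1+\eta_0}\Big)\circ\mathbf X_\infty^{-1},\tag{2.2}
$$
*and let $\mathbf X$, $\tilde{\mathbf X}$ be the flows of $V$, $\tilde V$. Then $V\to\tilde V$ in the sense of distributions on $(0,T)\times\mathbb R^2$, and for every $\tau\in(0,T]$*
$$
\sup_{t\in[\tau,T]}\Big(\|h-1\|_{L^\infty}+\|\mathbb Pv-\tilde V\|_{H^{16}}+\|\mathbf X(t)-\tilde{\mathbf X}(t)\circ\mathbf X_\infty\|_{L^\infty}\Big)\xrightarrow[\epsilon\to0]{}0.\tag{2.3}
$$

**Remark 2.3.** Bounded data, as in [Mel], correspond to $(\eta_\epsilon,\psi_\epsilon)=O(\epsilon)$. In that case $\mathbf X_\infty$ is the identity and $\tilde\omega_0=\omega_0$. In general the limit is different. For instance, if $\omega_0\ne0$ and $\eta_0>0$ on its support, then $\|\tilde\omega_0\|_{L^\infty}<\|\omega_0\|_{L^\infty}$. The convergence (2.3) then fails for $\tau=0$.

**Remark 2.4.** The threshold $a$ does not depend on $T$ or on $\omega_0$. It does depend on $\mu$, and we claim no uniformity as $\mu\to0$. We give no rate in (2.3), and the regularity exponents are not optimized.

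### 2.1. Reformulation

With $\nu=\sqrt{\mu/3}$, the substitution $x=\nu x'$, $(\zeta,V)=\nu(\zeta',V')$, $\epsilon'=\nu\epsilon$ turns $\mu$ into $3$. We therefore assume $\mu=3$. From now on $t$ denotes the fast time $t/\epsilon$. We set $\eta=\epsilon\zeta$ and $U=\epsilon V$, and we write $v,\psi$ for $\epsilon v,\epsilon\psi$.

Let $p=h^3\nabla\cdot U$, so that $v=U-h^{-1}\nabla p$, and let $\omega=\nabla^\perp\cdot v$. System (1.1) is equivalent to (see [DI])
$$
\partial_t\eta+\nabla\cdot(hU)=0,\qquad\partial_tv+\omega U^\perp+\nabla\Big(\eta+U\cdot v-\tfrac12|U|^2-\tfrac32h^{-4}p^2\Big)=0 .
$$
The parameter $\epsilon$ now appears only in the datum $\omega(0)=\epsilon\omega_0$ and in the time interval $[0,T/\epsilon]$. We have $\partial_t\omega+\nabla\cdot(\omega U)=0$, so $q=\omega/h$ is transported by $U$.

Let $Z=\mathbb Pv=\nabla^\perp\Delta^{-1}\omega$. Since
$$
h^{-3}p-\nabla\cdot(h^{-1}\nabla p)=\Delta\psi,\tag{2.4}
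$$
the function $p$ does not depend on $Z$, and $U=U_w+Z$ with $U_w=\nabla\psi+h^{-1}\nabla p$. The linear parts of $U_w$ and $p$ are $U_1=\langle D\rangle^{-2}\nabla\psi$ and $p_1=\nabla\cdot U_1$. We put $U_2=U_w-U_1$.

Let $g(r)=r/\langle r\rangle$, and write $g$ also for $g(|D|)$. With
$$
u=\eta+ig\psi,\qquad L=\partial_t+ig,
$$
the norms $\|u\|_{\mathcal H^s}$ and $\|(\eta,\psi)\|_s$ are equivalent, and
$$
Lu=\mathcal N(u)+f,\tag{2.5}
$$
where
$$
\begin{aligned}
\mathcal N(u)&=-\nabla\cdot(\eta U_w+U_2)+ig\big(-U_w\cdot\nabla\psi+\tfrac12|U_w|^2+\tfrac32h^{-4}p^2\big),\\
f&=-\nabla\cdot(\eta Z)-ig\big(Z\cdot\nabla\psi+\tfrac12|Z|^2+\Delta^{-1}\nabla\cdot(\omega U^\perp)\big).
\end{aligned}
$$
The only loss of derivative in $f$ comes from transport, because
$$
f+Z\cdot\nabla u=i\big(Z\cdot(g-1)\nabla\psi-(g-1)(Z\cdot\nabla\psi)\big)-ig\big(\tfrac12|Z|^2+\Delta^{-1}\nabla\cdot(\omega U^\perp)\big)\tag{2.6}
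$$
and $g-1$ has order $-2$.

We write $\mathcal N(u)=Q(u,u)+C(u)$, where $Q$ is symmetric and $\mathbb R$-bilinear and $C$ is at least cubic. By Appendix A,
$$
\begin{aligned}
Q(u,u)={}&-\nabla\cdot(\eta U_1)-3\langle D\rangle^{-2}\Delta(\eta p_1)+\langle D\rangle^{-2}\nabla\cdot(\eta\nabla p_1)\\&+ig\big(-U_1\cdot\nabla\psi+\tfrac12|U_1|^2+\tfrac32p_1^2\big).
\end{aligned}\tag{2.7}
$$
Hence $Q(w_1,w_2)$ is a finite sum of terms
$$
m_0(D)\big[(m_1(D)w_1)^\pm(m_2(D)w_2)^\pm\big],\qquad|\partial^\gamma m_0|\lesssim|\xi|^{1-|\gamma|},\quad|\partial^\gamma m_1|+|\partial^\gamma m_2|\lesssim\langle\xi\rangle|\xi|^{-|\gamma|}.\tag{2.8}
$$

We measure the decay of the waves with
$$
A(u)=\sum_N\langle N\rangle^{20}\|u_N\|_{L^\infty},\qquad A_8(u)=\sum_N\langle N\rangle\|u_N\|_{L^8}.
$$
For $j\in\{0,1,2\}$, we say that a map $F$ has *type $(n,j)$* if, whenever $A=A(u)$ is small,
$$
\|F(u)\|_{C_*^{20-j}}\lesssim A^n,\qquad\|F(u)\|_{H^{s-j}}\lesssim A^{n-1}\|u\|_{H^s},\qquad\|dF(u)w\|_{H^{s-j}}\lesssim A^{n-1}\|w\|_{H^s}.
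$$
The second bound is required for $2\le s\le62$ and the third for $2\le s\le17$.

**Lemma 2.5.** *The maps $p$ and $U_w$ have type $(1,0)$. The maps $U_2$ and $\mathcal N+U_w\cdot\nabla u$ have type $(2,0)$, and $C+U_2\cdot\nabla u$ has type $(3,0)$. Moreover $\mathcal N$ has the form $\nabla\cdot F_0+gF_1$ with $F_j$ of type $(2,j)$, and $C$ has the same form with $F_j$ of type $(3,j)$.*

The proof is in Appendix A. All these maps commute with rotations, so that $\Omega F(u)=dF(u)\Omega u$.

### 2.2. Local existence

We use [DI, Theorem 1]. For $n\ge4$ and a datum in $X^n$ whose depth is bounded above and below by positive constants, the system has a unique solution in $C([0,T_0];X^n)$. The time $T_0>0$ depends only on these constants and on the norm of the datum.

By Lemma 2.5 our data belong to $X^{62}$. The solution has $u\in C_tH^{62}$. The transport equation for $q$ shows that $\omega\in C_tH^{61}$, with compact support and mean zero. Thus $Z\in C_tH^{62}$ and $\Omega Z\in C_tH^{61}$.

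The remaining norms of the data are propagated on any compact interval on which $A(u)$ is small. Indeed, let $w$ be the difference between $u$ and its rotation by an angle $\theta$. By Lemma 2.5 and (2.6), $w$ solves a transport equation whose source is $O(\|w\|_{H^{12}}+|\theta|)$ in $H^{12}$. Gronwall's inequality and the limit $\theta\to0$ give $\Omega u\in L^\infty_tH^{12}$. The transport equation for $\Omega u$ then gives continuity in time. Finally $Lu$ and $L\Omega u$ are bounded in $\mathcal H^0$, by the form of $\mathcal N$ and $f$ and the compact support of $\omega$. Therefore
$$
u\in C_t\mathcal H^{62},\qquad\Omega u\in C_t\mathcal H^{12}.\tag{2.9}
$$

## 3. The wave component

Fix $I=[0,T_*]$. No constant in this section depends on $T_*$. A function $w$ on $I$ is extended to $\mathbb R$ by requiring $Lw=0$ outside $I$.

For right-continuous $z:\mathbb R\to L^2$, let
$$
\|z\|_{\mathcal V}=\sup_t\|z(t)\|_{L^2}+\sup_{t_0<\dots<t_n}\Big(\sum_j\|e^{it_{j+1}g}z(t_{j+1})-e^{it_jg}z(t_j)\|_{L^2}^2\Big)^{1/2}.
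$$
We define
$$
\|G\|_{\mathcal D}=\sup_{\|z\|_{\mathcal V}\le1}\Big|\int_I(G,z)_{L^2}\,dt\Big|,\qquad\|w\|_{\mathcal U}=\|w(0)\|_{L^2}+\|Lw\|_{\mathcal D},\qquad\|w\|_*=\|w\|_{\mathcal U}^{1/2}\big(\|w\|_{\mathcal U}+\|\Omega w\|_{\mathcal U}\big)^{1/2},
$$
$$
\|w\|^2_{\mathcal U^s}=\sum_Ng(N)^{-1}\langle N\rangle^{2s}\|w_N\|_{\mathcal U}^2,\qquad[f]_s=\|f\|_{L^1(I;\mathcal H^s)}+\|f\|_{L^2(I;\mathcal H^s)}.
$$
Note that $\|G\|_{\mathcal D}\le\|G\|_{L^1L^2}$.

Let $\kappa>0$ be a small absolute constant. A solution of (2.5) satisfying (2.9) is called *admissible* on $I$ if
$$
\|u\|_{L^\infty\mathcal H^{60}}+\|\Omega u\|_{L^\infty\mathcal H^{10}}+\|u\|_{\mathcal U^{54}}+\|\Omega u\|_{\mathcal U^4}+[f]_{60}+[\Omega f]_{10}\le\kappa.\tag{3.1}
$$
Let $u,u'$ be admissible, with sources $f,f'$. We treat three cases together.

| Case | $w$ | $b$ | $\sigma$ | $f_w$ |
|---|---|---|---|---|
| (a) | $u$ | $u$ | $60$ | $f$ |
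| (b) | $\Omega u$ | $u$ | $10$ | $\Omega f$ |
| (c) | $u-u'$ | $(u+u')/2$ | $10$ | $f-f'$ |

We write $A=A(u)$ and $A_8=A_8(u)$, adding the same quantities for $u'$ in case (c). We also set
$$
\alpha(t)=\sum_M\langle M\rangle g(M)^{-1}\|P_MLb(t)\|_{L^\infty}.
$$

**Proposition 3.1.** *If $\kappa$ is small enough, then*
$$
\|A\|_{L^2\cap L^\infty}+\|A_8\|_{L^2\cap L^\infty}+\|\alpha\|_{L^1}\lesssim\kappa,\tag{3.2}
$$
$$
\|w\|_{L^\infty\mathcal H^\sigma}+\|w\|_{\mathcal U^{\sigma-6}}\lesssim\|w(0)\|_{\mathcal H^\sigma}+[f_w]_\sigma.\tag{3.3}
$$
*Moreover, let $s=\sigma$, or $s=\sigma+2$ in cases (a) and (b). Let $Z$ be any real divergence-free vector field, and let $\rho^2=\sum_{N\ge1/2}N^{2s}\|P_Nf_w+Z\cdot\nabla w_N\|_{L^2}^2$. Then for $t\in I$*
$$
\|w(t)\|^2_{\mathcal H^s}\lesssim\|w(0)\|^2_{\mathcal H^s}+\|w\|^2_{\mathcal U^{\sigma-6}}+\int_0^t\Big((A^2+\alpha+\|Z\|_{W^{1,\infty}})\|w\|_{H^s}+\rho\Big)\|w\|_{H^s}.\tag{3.4}
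$$

### 3.1. Dispersive estimates

Set $\ell_N=\sqrt{\ln(2+1/N)}$ and $S_N=g(N)^{1/2}\langle N\rangle^2\ell_N$. Let $\vartheta$ be an even real Schwartz function on $\mathbb R$ with integral one and spectrum in $[-1,1]$. We define the modulation cutoffs
$$
\Pi_{<\lambda}w(t)=\int\lambda\vartheta(\lambda t')e^{-it'g}w(t-t')\,dt',\qquad\Pi_{\ge\lambda}=1-\Pi_{<\lambda}.
$$
They commute with $\Omega$ and are bounded on $\mathcal V$ and on $L^\infty L^2$.

**Lemma 3.2.** *Let $w$ have spectrum in $\{N/8\le|\xi|\le8N\}$. Then $\|w\|_{\mathcal V}\lesssim\|w\|_{\mathcal U}$, and*
$$
\|w\|_{L^2_tL^\infty_rL^2_\theta}\lesssim S_N\|w\|_{\mathcal U},\qquad\|w\|_{L^4_tL^4_rL^2_\theta}\lesssim S_N^{1/2}\|w\|_{\mathcal V},\qquad\|w\|_{L^2_tL^8_x}\lesssim\langle N\rangle^2\ell_N\big(\|w\|_{\mathcal U}+\|\Omega w\|_{\mathcal U}\big).
$$
*The same bounds hold with $\Pi_{<\lambda}w$ on the left. Furthermore*
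$$
\|\Pi_{\ge\lambda}w\|_{L^2L^2}\lesssim\min\big(\lambda^{-1/2}\|w\|_{\mathcal V},\ \lambda^{-1}\|Lw\|_{L^2L^2}\big).\tag{3.5}
$$
*If $\lambda\sim g(N)$ and $m_1$ is as in (2.8), then*
$$
\|\Pi_{\ge\lambda}m_1(D)w\|_{L^1L^\infty}\lesssim\langle N\rangle g(N)^{-1}\|Lw\|_{L^1L^\infty}.\tag{3.6}
$$

*Proof.* Testing $Lw$ against $\sum_j\mathbf 1_{[t_j,t_{j+1})}e^{-itg}\phi_j$ with $\sum_j\|\phi_j\|_{L^2}^2=1$ gives $\|w\|_{\mathcal V}\lesssim\|w\|_{\mathcal U}$.

For free solutions, the two $L^2_t$ bounds are Lemma B.1. In general, pair Duhamel's formula with a function $H$ of norm one in $L^2_tL^1_rL^2_\theta$. This tests $Lw$ against $z(t')=\int_{t'}^\infty e^{i(t-t')g}H(t)\,dt$, cut off in frequency. The dual form of Lemma B.1, applied on each interval of a partition, gives $\|z\|_{\mathcal V}\lesssim S_N$. The $L^8$ bound follows in the same way, applied to $(1+\Omega)w$.

For free solutions the $L^4$ bound follows by interpolation with $L^\infty L^2$. It extends to $\mathcal V$ by the embedding $V^2\subset U^4$ [HHK, Section 2]. This embedding says that a function of $\mathcal V$ is an $\ell^1$ combination of piecewise free solutions $\sum_j\mathbf 1_{[t_j,t_{j+1})}e^{-itg}\phi_j$ with $\sum_j\|\phi_j\|_{L^2}^4\le1$. Minkowski's inequality gives the bounds for $\Pi_{<\lambda}w$, because $e^{-it'g}$ preserves $\mathcal U$ and $\mathcal V$.

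The profile $F=e^{itg}w$ satisfies $\|F(\cdot+t')-F\|_{L^2L^2}\lesssim|t'|^{1/2}\|w\|_{\mathcal V}$, which gives the first half of (3.5). Next,
$$
\Pi_{\ge\lambda}w(t)=\int k(\lambda t')e^{-it'g}Lw(t-t')\,dt',\qquad k(t')=\mathbf 1_{t'>0}-\int_{-\infty}^{t'}\vartheta,
$$
and $k$ decays rapidly. This gives the second half. It also gives (3.6), since the kernel of $e^{-it'g}m_1(D)$, cut off at frequency $N$, has $L^1$ norm $O\big(\langle N\rangle(1+|t'|g(N))^3\big)$. ∎

We have $\|w\|_{L^\infty_\theta}^2\lesssim\|w\|_{L^2_\theta}(\|w\|_{L^2_\theta}+\|\Omega w\|_{L^2_\theta})$. So in the $L^2_tL^\infty_r$, $L^4_tL^4_r$ and $L^\infty_tL^2_r$ bounds, and in the first half of (3.5), we may replace $L^2_\theta$ by $L^\infty_\theta$ if we use $\|w\|_*$ on the right. By (3.1) and the Cauchy–Schwarz inequality,
$$
\sum_Ng(N)^{-1}\langle N\rangle^{58}\big(\|b_N\|_*^2+\|\tilde b_N\|_*^2\big)\lesssim\kappa^2.\tag{3.7}
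$$

*Proof of (3.2).* The bounds on $A$ and $A_8$ follow from (3.1), (3.7), Lemma 3.2 and Bernstein's inequality. In $\alpha$, the terms $C$ and $f$ contribute $O(\kappa A^2+\|f\|_{\mathcal H^3})$, by Bernstein's inequality and Lemma 2.5. The term $Q$ contributes $O(M^{-17}A^2)$ for $M\ge1$. For $M\le1$ it contributes $O(M^{1/4}AA_8)$, by (2.8) and Bernstein's inequality from $L^8$. ∎

### 3.2. Bilinear estimates

There are no three-wave resonances. If $k_1\le k_2\le k_3$ are the sides of a triangle, then for all choices of signs
$$
|\pm g(k_1)\pm g(k_2)\pm g(k_3)|\gtrsim g(k_1)g(k_3)^2.\tag{3.8}
$$
Since $g$ is increasing, only $g(k_1)+g(k_2)-g(k_3)$ needs attention. It is at least
$$
g(k_1)+g(k_2)-g(k_1+k_2)\ge g(k_1)\Big(1-\frac{\langle k_1\rangle}{\langle k_1+k_2\rangle}\Big)\ge\tfrac18g(k_1)g(k_2)^2.
$$

**Lemma 3.3.** *(i) For all $N$,*
$$
\|P_NQ(w_{1,\le N/32},w_2)\|_{\mathcal D}\lesssim\langle N\rangle^5\min\Big\{\big(\|w_1\|_{\mathcal U^1}+\|\Omega w_1\|_{\mathcal U^1}\big)\|\tilde w_{2,N}\|_{\mathcal U},\ \|w_1\|_{\mathcal U^1}\|\tilde w_{2,N}\|_*\Big\}.
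$$
*(ii) If $N_1\sim N_2$ and $s\ge0$, then*
$$
\Big(\sum_{N\lesssim N_1}\frac{\langle N\rangle^{2s}}{g(N)}\|P_NQ(w_{1,N_1},w_{2,N_2})\|^2_{\mathcal D}\Big)^{1/2}\lesssim\frac{\langle N_1\rangle^{s+5}\ell_{N_1}}{g(N_1)^{1/2}}\|w_{1,N_1}\|_*\|w_{2,N_2}\|_{\mathcal U}.
$$
*(iii) For $N\ge2$,*
$$
\|P_NQ(b_{\le N/32},w)\|_{\mathcal D}\lesssim\kappa N^2\Big(\|\tilde w_N\|_{L^\infty L^2}+\|\tilde w_N\|_{\mathcal V}^{1/2}\|L\tilde w_N\|_{L^2L^2}^{1/2}\Big).
$$

*Proof.* Take a test function $z$ of norm one in $\mathcal V$, localized at frequency $N$ and cut off to $I$. By (2.8) we must bound integrals $\iint w_1^\pm w_2^\pm\bar z$, with $w_j$ at frequency $N_j$, multiplied by $N\langle N_1\rangle\langle N_2\rangle$. Let $\lambda=c\,g(N_{\min})g(N_{\max})^2$ with $c$ small, where $N_{\min}$ and $N_{\max}$ are the extreme frequencies. By (3.8), the integral vanishes when $\Pi_{<\lambda}$ is applied to all three factors. In Hölder's inequality we place $L^\infty_\theta$ on the input whose angular derivative is available, and $L^2_\theta$ on the other two factors.

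(i) Write $M=N_1\le N/32$. The integral is the sum of three terms, corresponding to
$$
(\Pi_{\ge\lambda}w_1,w_2,z),\qquad(\Pi_{<\lambda}w_1,\Pi_{\ge\lambda}w_2,z),\qquad(\Pi_{<\lambda}w_1,\Pi_{<\lambda}w_2,\Pi_{\ge\lambda}z).\tag{3.9}
$$
In the last two, put the first factor in $L^2_tL^\infty_r$, the factor carrying $\Pi_{\ge\lambda}$ in $L^2_tL^2_r$, and the remaining one in $L^\infty_tL^2_r$. The resulting constant is $N\langle N\rangle\langle M\rangle\lambda^{-1/2}S_M\lesssim\langle N\rangle^5\ell_M$. We sum over $M$ using $\sum_M\ell_M\|w_{1,M}\|_{\mathcal U}\lesssim\|w_1\|_{\mathcal U^1}$.

In the first term we sum over $M$ before applying Hölder's inequality. By orthogonality and (3.5),
$$
\Big\|\sum_M\Pi_{\ge\lambda}w_{1,M}\Big\|_{L^2L^2}\lesssim g(N)^{-1}\|w_1\|_{\mathcal U^0},
$$
and the same holds for $\Omega w_1$. Put $w_2$ in $L^2_tL^\infty_r$ and $z$ in $L^\infty_tL^2_r$. The constant is $N\langle N\rangle^2S_Ng(N)^{-1}\lesssim\langle N\rangle^5$.

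(ii) Now $\lambda\sim g(N)g(N_1)^2$. The term with $\Pi_{\ge\lambda}z$ is bounded by $\lambda^{-1/2}\|P_N(w_1^\pm w_2^\pm)\|_{L^2L^2}$, and
$$
\sum_N\|P_N(w_1^\pm w_2^\pm)\|_{L^2L^2}^2\lesssim S_{N_1}^2\|w_1\|_*^2\|w_2\|_{\mathcal U}^2.
$$
In the terms with $\Pi_{<\lambda}z$, one of the inputs carries $\Pi_{\ge\lambda}$. Put it in $L^2_tL^2_r$ and the other two factors in $L^4_tL^4_r$. This gives $\lambda^{-1/2}(S_NS_{N_1})^{1/2}\|w_1\|_*\|w_2\|_{\mathcal U}$, and $\sum_{N\lesssim N_1}S_N\lesssim S_{N_1}$. We conclude with
$$
g(N)^{-1/2}\langle N\rangle^s\,N\langle N_1\rangle^2\lambda^{-1/2}S_{N_1}\lesssim\langle N_1\rangle^{s+5}g(N_1)^{-1/2}\ell_{N_1}.
$$

(iii) Here $\lambda\sim g(M)$, and we use (3.9) again. By (3.6), the first terms sum to $O(N^2\|\alpha\|_{L^1}\|\tilde w_N\|_{L^\infty L^2})$. In the other two we put $\Pi_{<\lambda}b_M$ in $L^2_tL^\infty_x$. In the second we also use the geometric mean of the two bounds in (3.5). It remains to note that, by (3.7),
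$$
\sum_M\langle M\rangle g(M)^{-3/4}S_M\|b_M\|_*\lesssim\kappa.\qquad∎
$$

We now decompose the equation as $Lw=Q_w+C_w+f_w$. Here $Q_w=Q(u,u)$ in case (a), and $Q_w=2Q(b,w)$ in cases (b) and (c). The term $C_w$ is, respectively, $C(u)$, $dC(u)w$, or $\int_0^1dC(u'+\theta w)w\,d\theta$. We have
$$
P_NQ_w=2P_NQ(b_{\le N/32},w)+G_N.\tag{3.10}
$$
In case (a), $G_N=P_NQ(u_{>N/32},u_{>N/32})$. In the other cases,
$$
G_N=2P_NQ(b_{>N/32},w_{>N/32})+2P_NQ(b,w_{\le N/32}).
$$
These terms gain derivatives:
$$
\sum_Ng(N)^{-1}\langle N\rangle^{2(\sigma+10)}\|G_N\|_{\mathcal D}^2\lesssim\kappa^2\|w\|^2_{\mathcal U^{\sigma-6}}.\tag{3.11}
$$
Indeed, when both input frequencies exceed $N/32$ they are comparable, and Lemma 3.3(ii) and (3.7) leave the convergent series $\sum_{N_1}g(N_1)^{1/2}\ell_{N_1}\langle N_1\rangle^{-8}$. The remaining term occurs only for $\sigma=10$. It is covered by the second bound of Lemma 3.3(i) and (3.7), since $20+5\le29$.

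### 3.3. Energy estimates

We prove (3.4). Let $\bar U=U_w(u)$ and $\bar U_2=U_2(u)$, averaged along the segment $[u',u]$ in case (c). Their $W^{1,\infty}$ norms are $O(A)$ and $O(A^2)$. Lemma 2.5 and the commutator estimates (A.1) give
$$
\begin{aligned}
\sum_{N\ge1/2}N^{2s}\|P_N(Q_w+C_w)+\bar U\cdot\nabla w_N\|_{L^2}^2&\lesssim A^2\|w\|_{H^s}^2,\\
\sum_{N\ge1/2}N^{2s}\|P_NC_w+\bar U_2\cdot\nabla w_N\|_{L^2}^2&\lesssim A^4\|w\|_{H^s}^2.
\end{aligned}\tag{3.12}
$$
The frequencies $N\le1$ in (3.4) are controlled by $\|w\|_{\mathcal U^{\sigma-6}}$. For $N\ge2$, (3.10) gives
$$
\tfrac12\tfrac d{dt}\|w_N\|_{L^2}^2=\sum_{M\le N/32}\operatorname{Re}\big(2P_NQ(b_M,w),w_N\big)+\operatorname{Re}\big(G_N+P_NC_w+P_Nf_w,w_N\big).
$$
Multiply by $N^{2s}$, sum over $N$ and integrate in time. By (3.11), and since $2s\le(\sigma+10)+(\sigma-6)$, the terms $G_N$ contribute $O(\kappa\|w\|^2_{\mathcal U^{\sigma-6}})$. By (3.12) and an integration by parts, $C_w$ and $f_w$ contribute $O\big(\int(A^2\|w\|_{H^s}+\rho)\|w\|_{H^s}\big)$. We treat the first sum in three steps.

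*Step 1: symmetrization.* Let $e_0=\operatorname{Re}b_M$ and $(e_1,e_2)=\nabla g^{-1}\operatorname{Im}b_M$. These functions are real. Denote the low and high frequencies by $\xi$ and $\xi'$, with $|\xi|\le N/8$ and $N/4\le|\xi'|\le4N$.

By (2.7), $2Q(b_M,w)$ is a sum of bilinear multipliers acting on $(e_j,w^\pm)$, whose symbols $t_j^\pm(\xi,\xi')$ are smooth at $\xi=0$. The only terms of order one in $\xi'$ come from $-U_1\cdot\nabla\eta$ and $-ig(U_1\cdot\nabla\psi)$. Up to a commutator with $g$, which is of lower order, they add up to $-U_1\cdot\nabla w$. Thus, with the convention $\xi'_0=0$,
$$
t_j^+=-i\xi'_j\langle\xi\rangle^{-2}+r_j^+,\qquad t_j^-=r_j^-,\qquad|\partial_\xi^\gamma\partial_{\xi'}^{\gamma'}r_j^\pm|\lesssim\langle\xi\rangle^{-|\gamma|}N^{-|\gamma'|}.
$$
When the $e_j$ are constants, (2.7) gives
$$
2Q=-(e_1,e_2)\cdot\nabla w+e_0(2\langle D\rangle^{-2}-1)g\operatorname{Im}w.
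$$
Hence $t_j^+(0,\xi')$ is purely imaginary.

For a symbol $n$, write $\Lambda_n(b,w_1,w_2)=\iint n(\xi,\xi')\hat b(\xi)\hat w_1(\xi')\overline{\hat w_2(\xi+\xi')}\,d\xi\,d\xi'$. Since $e_j$ is real, taking the real part allows us to replace $t_j^+\varphi_N^2(\xi+\xi')$ by
$$
\tfrac12\Big(t_j^+(\xi,\xi')\varphi_N^2(\xi+\xi')+\overline{t_j^+(-\xi,\xi+\xi')}\,\varphi_N^2(\xi')\Big).
$$
This symbol has order zero in $\xi'$ and vanishes at $\xi=0$. Expressing $e_j$ in terms of $b_M^\pm$, we obtain
$$
\operatorname{Re}\big(2P_NQ(b_M,w),w_N\big)=\operatorname{Re}\sum_{\iota,\iota'=\pm}\Lambda_{n_{\iota\iota'}}(b_M^\iota,\tilde w_N^{\iota'},\tilde w_N).
$$
The symbols are supported where $|\xi|\sim M$ and $|\xi'|\sim N$, and
$$
|\partial_\xi^\gamma\partial_{\xi'}^{\gamma'}n_{\iota\iota'}|\lesssim\langle M\rangle\,\delta_{\iota'}M^{-|\gamma|}N^{-|\gamma'|},\qquad\delta_+=g(M),\quad\delta_-=1.
$$

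*Step 2: normal form.* Let $\Phi=g(|\xi+\xi'|)-\iota g(|\xi|)-\iota'g(|\xi'|)$. We have $|\Phi|\gtrsim\delta_{\iota'}$, by (3.8) if $\iota'=+$ and by monotonicity of $g$ if $\iota'=-$. Also $|\partial_\xi^\gamma\partial_{\xi'}^{\gamma'}\Phi|\lesssim\delta_{\iota'}M^{-|\gamma|}N^{-|\gamma'|}$. Therefore the form $\Lambda$ with symbol $n_{\iota\iota'}/(i\Phi)$ can be written
$$
\Lambda(b,w_1,w_2)=\iiint k(y,y')b(x-y)w_1(x-y')\overline{w_2(x)}\,dx\,dy\,dy',\qquad\iint|k|(1+N|y'|)\lesssim\langle M\rangle.
$$
The term $\Lambda_{n_{\iota\iota'}}$ equals $\frac d{dt}\Lambda(b_M^\iota,\tilde w_N^{\iota'},\tilde w_N)$ minus three terms, in which $L$ is applied to one of $b_M$, $\tilde w_N$, $\tilde w_N$. After summation over $M$, the boundary terms are $O(A\|\tilde w_N\|_{L^2}^2)$. The term containing $Lb_M$ is $O(\alpha\|\tilde w_N\|_{L^2}^2)$.

*Step 3: transport.* Let $B=\bar U+Z$. By (3.12),
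$$
L\tilde w_N=-B\cdot\nabla\tilde w_N+R_N,\qquad\Big(\sum_NN^{2s}\|R_N\|_{L^2}^2\Big)^{1/2}\lesssim A\|w\|_{H^s}+\rho.
$$
The terms containing $R_N$ are $O(A\|R_N\|_{L^2}\|\tilde w_N\|_{L^2})$. The two transport terms lose no derivative. Indeed, after an integration by parts, $\Lambda(b,B\cdot\nabla w_1,w_2)+\Lambda(b,w_1,B\cdot\nabla w_2)$ equals
$$
\iiint k\Big[b(x-y)\big(B(x-y')-B(x)\big)\cdot\nabla w_1(x-y')-\nabla_x\cdot\big(B(x)b(x-y)\big)w_1(x-y')\Big]\overline{w_2(x)}.
$$
For our arguments this is $O(\langle M\rangle^2\|b_M\|_{L^\infty}\|B\|_{W^{1,\infty}}\|\tilde w_N\|_{L^2}^2)$.

We sum over $M$ and $N$. Since $A\lesssim\kappa$, the boundary term at time $t$ can be absorbed, and (3.4) follows. ∎

### 3.4. End of the proof of Proposition 3.1

Let $E=\|w\|_{L^\infty\mathcal H^\sigma}$, $\mathcal X=\|w\|_{\mathcal U^{\sigma-6}}$ and $F=[f_w]_\sigma$. These quantities are finite. Lemma 2.5 and (3.2) give
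$$
\|C_w\|_{L^1\mathcal H^{\sigma-1}}\lesssim\kappa^2E,\qquad\|Lw\|_{L^2H^{\sigma-1}}\lesssim\kappa E+F.
$$
For the first term of (3.10) we use Lemma 3.3(i) when $N\le1$. When $N\ge2$, Lemma 3.3(iii) bounds its $\mathcal D$ norm by $\kappa N^{11/2-\sigma}(E+\mathcal X+F)$. This is square summable against the weight $N^{\sigma-6}$. Together with (3.11), we get
$$
\mathcal X\lesssim\|w(0)\|_{\mathcal H^\sigma}+F+\kappa(E+\mathcal X).
$$
Inequality (3.4) with $s=\sigma$ and $Z=0$ gives $E\lesssim\|w(0)\|_{\mathcal H^\sigma}+\mathcal X+F+\kappa^{1/2}E$. These two bounds imply (3.3) for $\kappa$ small. We fix $\kappa$ from now on. ∎

## 4. The rotational component

In this section $K$ denotes constants that depend only on $T$ and $\omega_0$.

**Proposition 4.1.** *Let $\epsilon\le1$ and $T_*\le T/\epsilon$. Consider a solution with the data of Theorem 2.2, with $a\le1$, such that $u$ is admissible on $I=[0,T_*]$. Then on $I$ the support of $\omega$ lies in the ball of radius $K$, and*
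$$
\|Z\|_{H^{17}}+\|\Omega Z\|_{H^{16}}\le K\epsilon,\tag{4.1}
$$
$$
\|u\|_{H^{62}}+\|\Omega u\|_{H^{12}}\le K,\qquad\|Z\|_{H^{62}}\le K\epsilon^{1/2},\tag{4.2}
$$
$$
[f]_{60}+[\Omega f]_{10}\le K\epsilon^{1/122}.\tag{4.3}
$$

The function $\beta=A^2+A_8^2+\alpha+\epsilon$ satisfies $\int_I\beta\le K$, by (3.2). We will often use $\epsilon^{1/2}A\le\beta$.

### 4.1. Coordinates moving with the waves

The field $U_w$ is not known to be integrable in time, so we remove its oscillating part. Let
$$
\Xi=-\nabla\Delta^{-1}\eta,\qquad\chi(t,x)=x-\Xi(t,x).
$$
Then $\|\Xi\|_{L^\infty}\lesssim\sum_NN^{-1}\|u_N\|_{L^\infty}\lesssim\|u\|_{\mathcal H^1}$ and $\|\nabla\Xi\|_{C_*^{20}}\lesssim A$. So $\chi(t)$ is a diffeomorphism, and composition with $\chi^{\pm1}$ is bounded on $H^n$ and $W^{n,\infty}$ for $n\le18$. At top order we use the usual tame estimate
$$
\|F\circ\chi^{\pm1}\|_{H^{61}}\lesssim\|F\|_{H^{61}}+\|\nabla F\|_{L^\infty}\|\eta\|_{H^{60}}.\tag{4.4}
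$$

The mass equation gives $\partial_t\Xi=\mathbb Q(hU)$, and $\mathbb PU=Z-\mathbb P((1-h^{-1})\nabla p)$. Hence
$$
W:=(\partial_t+U\cdot\nabla)\chi=Z+W_0+W_1,
$$
where
$$
W_0=-\mathbb P\big((1-h^{-1})\nabla p\big)-\mathbb Q(\eta U_w)-U_w\cdot\nabla\Xi,\qquad W_1=-\mathbb Q(\eta Z)-Z\cdot\nabla\Xi.
$$
No term of $W$ is linear in the waves alone. The function $q^\sharp=q\circ\chi^{-1}$ solves
$$
\partial_tq^\sharp+(W\circ\chi^{-1})\cdot\nabla q^\sharp=0.\tag{4.5}
$$

The norms $\|q\|_{L^\infty}$ and $\|\omega\|_{L^1}$ are conserved. Therefore $\|\omega\|_{L^1\cap L^\infty}\le K\epsilon$ and $\|Z\|_{L^8\cap C_*^{1/2}}\le K\epsilon$. The projectors $\mathbb P,\mathbb Q$ map $L^8\cap C^s_*$ to $C^s_*$, and $\nabla\cdot(\eta Z)=Z\cdot\nabla\eta$. It follows that
$$
\begin{gathered}
\|W_0\|_{W^{18,\infty}}\lesssim A(A+A_8),\qquad\|W_1\|_{L^\infty}\le K\epsilon A,\\
\|\nabla W_1\|_{L^\infty}\le KA(\epsilon+\|\nabla Z\|_{L^\infty}),\qquad\|W_1\|_{H^{17}}\lesssim A\|Z\|_{H^{17}}.
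\end{gathered}\tag{4.6}
$$
In particular $\int_I\|W\|_{L^\infty}\le K$, which proves the statement on the support. Since $\omega$ and $\Omega\omega$ have mean zero, we deduce
$$
\|Z\|_{H^{17}}+\|\Omega Z\|_{H^{16}}\le K\|\omega\|_{H^{16}}\le K\|q^\sharp\|_{H^{16}}.
$$

### 4.2. Proof of Proposition 4.1

*Low norms.* We perform the $H^{16}$ energy estimate on (4.5), using Leibniz's rule for $W_0$ and Moser's inequality for $Z+W_1$:
$$
\tfrac d{dt}\|q^\sharp\|_{H^{16}}\lesssim\big(\|W_0\|_{W^{18,\infty}}+\|\nabla(Z+W_1)\|_{L^\infty}\big)\|q^\sharp\|_{H^{16}}+\|Z+W_1\|_{H^{17}}\|q\|_{L^\infty}.
$$
Let $y=\|q^\sharp\|_{H^{16}}/\epsilon$. The logarithmic estimate for the Biot–Savart law gives $\|\nabla Z\|_{L^\infty}\le K\epsilon\ln(e+y)$. Hence $y'\le K\beta\,y\ln(e+y)$. So $y\le K$, which proves (4.1).

*High norms.* Let $E=\|u\|_{H^{62}}$ and $Y=\epsilon^{-1/2}\|q^\sharp\|_{H^{61}}$. By (4.1), (4.4), (4.6) and tame product estimates,
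$$
\|Z\|_{H^{62}}\le K\big(\epsilon^{1/2}Y+\epsilon(1+E)\big),\qquad\|W\circ\chi^{-1}\|_{H^{61}}\le K\big(\|Z\|_{H^{61}}+(A+\epsilon)(1+E)\big).
$$
We also have $\|\nabla W\|_{L^\infty}\le K\beta$ and $\|\nabla q^\sharp\|_{L^\infty}\le K\epsilon$. The $H^{61}$ estimate for (4.5) therefore gives
$$
Y'\le K\beta Y+K\epsilon^{1/2}\|W\circ\chi^{-1}\|_{H^{61}}\le K\beta(1+E+Y).
$$
We apply (3.4) in case (a), with $s=62$ and with the present field $Z$. By (2.6) and (A.1),
$$
\rho\le K\big(\epsilon E+(A+\epsilon)\|Z\|_{H^{62}}\big)\le K\beta(1+E+Y).
$$
Thus $E^2+Y^2\le K+K\int_0^t\beta(1+E^2+Y^2)$, and Gronwall's inequality gives $E+Y\le K$.

Next we apply $\Omega$ to (2.6). With (4.1) and (A.1), we find $\rho\le K\epsilon(1+\|\Omega u\|_{H^{12}})$ in case (b) with $s=12$. A second use of (3.4) and Gronwall's inequality completes the proof of (4.2).

*The source.* By (2.6), (4.1) and (4.2),
$$
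\|f\|_{H^{61}}+\|\Omega f\|_{H^{11}}\le K(\epsilon+\epsilon^{1/2}A),
$$
which is bounded by $K$ in $L^1(I)\cap L^2(I)$.

In low norms the decay of the waves gives more. Since $\omega$ is supported in a fixed ball and $L^{4/3}\subset\dot H^{-1/2}$, we have $\|g\Delta^{-1}\nabla\cdot(\omega U^\perp)\|_{\mathcal H^0}\le K\|\omega U\|_{L^2}$. Hence $\|f\|_{\mathcal H^0}\le K\epsilon(A+\epsilon)$.

The same bound holds for $\Omega f$, except for the terms in which $\Omega$ falls on a linear wave factor. These are controlled by the $L^2$ norms of products of $Z$ or $\nabla Z$ with functions $m_1(D)\Omega u$, where $m_1$ is as in (2.8). By (4.1), $Z$ and $\nabla Z$ are $O(\epsilon)$ in $L^2_rL^\infty_\theta$. By Lemma 3.2,
$$
\|m_1(D)\Omega u\|_{L^2_tL^\infty_rL^2_\theta}\lesssim\sum_N\langle N\rangle S_N\|\Omega u_N\|_{\mathcal U}\lesssim\kappa.
$$
So $f$ and $\Omega f$ are $O(\epsilon)$ in $L^2(I;\mathcal H^0)$. Since $|I|\le T/\epsilon$, they are $O(\epsilon^{1/2})$ in $L^1(I;\mathcal H^0)$. Interpolation with the bounds in $H^{61}$ and $H^{11}$ gives (4.3). ∎

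## 5. Proofs of Theorem 2.1 and Theorem 2.2

### 5.1. Existence

The left side of (3.1) is a continuous function of $T_*$. This follows from (2.9) and from $\|G\|_{\mathcal D}\le\|G\|_{L^1L^2}$. At $T_*=0$ it is $O(a)$.

As long as (3.1) holds and $T_*\le T/\epsilon$, estimate (3.3) in cases (a) and (b), together with (4.3), bounds it by $C_0(a+K\epsilon^{1/122})$, where $C_0$ is absolute. We choose $a$ with $C_0a\le\kappa/4$, and then $\epsilon_0$ with $C_0K\epsilon_0^{1/122}\le\kappa/4$. So (3.1) persists.

By (4.2) and Lemma 2.5 the solution stays bounded in $X^{62}$, and its depth stays close to one. It therefore extends to $[0,T/\epsilon]$.

If $\omega_0=0$, then $Z=0$ and $f=0$, and no restriction on $T_*$ is needed. The $H^{62}$ norm is bounded by (3.4). This gives a global solution $u^0$, admissible on every interval. Estimate (2.1) is now (3.3) in case (c) with $u'=u^0$, combined with (4.3).

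### 5.2. The drift

Consider $u^0$. For each $N$, the function $t\mapsto\|u^0_N(t)\|_{L^\infty}$ is Lipschitz and square integrable, so it tends to zero. By dominated convergence in $N$,
$$
A(u^0(t))+\|\Xi^0(t)\|_{L^\infty}\to0\qquad\text{as }t\to\infty.\tag{5.1}
$$
The map $\chi^0(t)\circ\mathbf X^0(t)\circ\chi^0(0)^{-1}$ is the flow of $W_0\circ(\chi^0)^{-1}$. By (3.2) and (4.6), this field belongs to $L^1(\mathbb R^+;W^{18,\infty})$. So $\chi^0(t)\circ\mathbf X^0(t)$ converges uniformly, with its derivatives up to order $17$, to a diffeomorphism $\mathbf X_\infty$. By (5.1), $\mathbf X^0(t)$ and its gradient have the same limits.

Mass conservation reads $h^0(t,\mathbf X^0)\det\nabla\mathbf X^0=1+\eta_0$. Letting $t\to\infty$ completes the proof of Theorem 2.1. ∎

### 5.3. Convergence

By (2.2), $\tilde\omega_0$ is the push-forward of $\omega_0$ by $\mathbf X_\infty$. It belongs to $C^{17}_c$ and has mean zero. So $\tilde V$ is global [MP], and on $[0,T]$ it is bounded in $H^{17}$, with vorticity supported in a fixed ball.

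In the fast time, let $\mathbf X'(t)=\tilde{\mathbf X}(\epsilon t)\circ\mathbf X_\infty$ and
$$
D(t)=\|\chi(t)\circ\mathbf X(t)-\mathbf X'(t)\|_{L^\infty}.
$$
For $T_1>0$ we set
$$
\delta(T_1)=\limsup_{\epsilon\to0}\Big(D(T_1)+\sup_{[T_1,T/\epsilon]}(A+\|\Xi\|_{L^\infty})+\|A\|_{L^2(T_1,T/\epsilon)}\Big),
$$
where $A=A(u)$. We claim that $\delta(T_1)\to0$ as $T_1\to\infty$.

By (3.3), $u-u^0\to0$ in $L^\infty\mathcal H^{10}\cap\mathcal U^4$. Hence $\|(u-u^0)_N\|_*\to0$ for each $N$. By (3.7) and dominated convergence, $A(u-u^0)\to0$ in $L^2\cap L^\infty(0,T/\epsilon)$. Also $\Xi-\Xi^0\to0$ uniformly. Finally $U-U^0\to0$ uniformly, so $\mathbf X(T_1)\to\mathbf X^0(T_1)$ for fixed $T_1$. The claim now follows from Section 5.2.

The vorticities $\omega(t)/\epsilon$ and $\nabla^\perp\cdot\tilde V(\epsilon t)$ are the push-forwards of $\omega_0$ by $\mathbf X(t)$ and $\mathbf X'(t)$. The corresponding push-forwards of $|\omega_0|$ are bounded in $L^1\cap L^\infty$. Let $\phi(r)=r\ln(e+1/r)$. The classical estimate of the Biot–Savart kernel [MP, Chapter 2] gives
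$$
\|Z(t)/\epsilon-\tilde V(\epsilon t)\|_{L^\infty}\le K\phi\big(\|\mathbf X(t)-\mathbf X'(t)\|_{L^\infty}\big)\le K\phi\big(D+\|\Xi\|_{L^\infty}\big).\tag{5.2}
$$
We have $\partial_t(\chi\circ\mathbf X)=W\circ\mathbf X$ and $\partial_t\mathbf X'=\epsilon\tilde V\circ\mathbf X'$, and $\tilde V$ is Lipschitz. Using (4.6), we obtain for $t\in[T_1,T/\epsilon]$
$$
D(t)\le D(T_1)+K\|A\|_{L^2(T_1,T/\epsilon)}+K\epsilon\int_{T_1}^t\phi\big(D+\|\Xi\|_{L^\infty}\big).
$$
Since $\epsilon t\le T$, Osgood's lemma shows that $\limsup_{\epsilon\to0}\sup_{[T_1,T/\epsilon]}D$ tends to zero with $\delta(T_1)$.

For fixed $\tau>0$ we have $\tau/\epsilon\ge T_1$ when $\epsilon$ is small. This proves the convergence of $h$ and of $\mathbf X$ in (2.3). By (5.2), $Z/\epsilon-\tilde V$ tends to zero uniformly. Its curl has mean zero, is supported in a fixed ball, and is bounded in $H^{16}$. By interpolation the curl tends to zero in $H^{15}$, which completes the proof of (2.3).

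Finally,
$$
U=Z+\partial_t\Xi-\mathbb P\big((1-h^{-1})\nabla p\big)-\mathbb Q(\eta U).
$$
The last two terms tend to zero in $L^1(\tau/\epsilon,T/\epsilon;L^\infty)$, and $\Xi$ tends to zero uniformly on this interval. Returning to the slow time and dividing by $\epsilon$, we get $V\to\tilde V$ in the sense of distributions. ∎

## Appendix A. Tame estimates

We use the product, composition and commutator estimates of [BCD, Chapter 2]. In particular, multiplication by $C_*^k$ is bounded on $H^s$ for $0\le s<k$, and for $s\ge2$
$$
\Big(\sum_{N\ge1/2}N^{2s}\|[P_N,B\cdot\nabla]w\|_{L^2}^2\Big)^{1/2}\lesssim\begin{cases}\|\nabla B\|_{L^\infty}\|w\|_{H^s}+\|B\|_{H^s}\|\nabla w\|_{L^\infty},\\ \|B\|_{C_*^{s+2}}\|w\|_{H^s}.\end{cases}\tag{A.1}
$$

*Proof of Lemma 2.5.* We use the following rules.

- The product of maps of types $(n,j)$ and $(n',j)$ has type $(n+n',j)$.
- A derivative raises $j$ by one.
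- The operators $\langle D\rangle^{-2}$ and $g-1$ have integrable kernels and order $-2$. They send type $(n,j)$ to type $(n,0)$ for $j\le2$.
- The maps $\eta$ and $\nabla\psi$ have types $(1,0)$ and $(1,1)$.
- The map $1-h^{-k}$ has type $(1,0)$, and $1-h^{-k}-k\eta$ has type $(2,0)$.

Equation (2.4) reads
$$
p=p_1+\langle D\rangle^{-2}\Big((1-h^{-3})p-\nabla\cdot\big((1-h^{-1})\nabla p\big)\Big).
$$
The operator acting on $p$ on the right has norm $O(A)$ on $C_*^{20}$, and on $H^s$ for $2\le s\le17$. For larger $s$ it is bounded by $A\|p\|_{H^s}+\|\eta\|_{H^s}\|p\|_{C_*^{20}}$. A Neumann series shows that $p$ has type $(1,0)$ and that $p-p_1$ has type $(2,0)$.

Using $\Delta=\nabla\nabla\cdot+\nabla^\perp\nabla^\perp\cdot$, we find
$$
U_2=\langle D\rangle^{-2}\Big(\nabla\big((1-h^{-3})p\big)-(1-h^{-1})\nabla p+\nabla^\perp\big(\nabla^\perp(1-h^{-1})\cdot\nabla p\big)\Big),
$$
which has type $(2,0)$. Since $\nabla\cdot U_w=h^{-3}p$,
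$$
\mathcal N+U_w\cdot\nabla u=p_1-h^{-2}p+ig\big(\tfrac12|U_w|^2+\tfrac32h^{-4}p^2\big)+i\big(U_w\cdot(g-1)\nabla\psi-(g-1)(U_w\cdot\nabla\psi)\big),
$$
which also has type $(2,0)$.

The quadratic parts of these expressions are obtained by replacing $1-h^{-k}$, $p$ and $U_w$ by $k\eta$, $p_1$ and $U_1$. This gives (2.7). By the same rules, each remainder has degree $n=3$ and the same index $j$. The stated form of $\mathcal N$ and $C$ is then read off from (2.5). ∎

## Appendix B. Dispersive estimates

**Lemma B.1.** *Let $\phi\in L^2(\mathbb R^2)$ have spectrum in $\{N/8\le|\xi|\le8N\}$. Then*
$$
\|e^{-itg}\phi\|_{L^2_tL^\infty_rL^2_\theta}\lesssim S_N\|\phi\|_{L^2},\qquad\|e^{-itg}\phi\|_{L^2_tL^8_x}\lesssim\langle N\rangle^2\ell_N\|(1+\Omega)\phi\|_{L^2}.
$$

*Proof.* Put $c=g'(N)=\langle N\rangle^{-3}$ and $\gamma=g(N)^2$. Then $|g''|\sim c\gamma/N$ at frequency $N$, and $S_N^2=\ell_N^2N/c$. Up to a constant, the angular mode $k$ of $e^{-itg}\phi$ is $e^{ik\theta}F(t,r)$ with
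$$
F(t,r)=\int e^{-itg(\varrho)}J_k(r\varrho)\,\varphi(\varrho/N)\,\phi_k(\varrho)\,\varrho\,d\varrho.
$$
Here $\varphi\in C_c^\infty(0,\infty)$ equals one on $[1/8,8]$. We normalize $\int|\phi_k|^2\varrho\,d\varrho=1$, and we set $R_0=C_1\langle k\rangle/(N\gamma)$ with $C_1$ large.

*The region $r\le R_0$.* The classical bound $|J_k(x)|\lesssim\min(1,|x^2-k^2|^{-1/4})$ [Wat, §8.5, §13.74] and the identity $2J_k'=J_{k-1}-J_{k+1}$ give
$$
\int_0^X(J_k^2+J_k'^2)\,dx\lesssim\ln(2+X/\langle k\rangle),\qquad\int_0^XJ_k^2\,x\,dx\lesssim X.
$$
By Plancherel's theorem in $t$,
$$
\|F(\cdot,r)\|_{L^2_t}^2\lesssim\frac Nc\int J_k(r\varrho)^2|\phi_k|^2\varrho\,d\varrho,
$$
and the same holds for $N^{-1}\partial_rF$ with $J_k'$. Since $\sup_{r\le R_0}|F|^2\lesssim\int_0^{R_0}(N|F|^2+N^{-1}|\partial_rF|^2)\,dr$, we obtain
$$
\|F\|_{L^2_tL^\infty(r\le R_0)}\lesssim S_N,\qquad\|F\|^2_{L^2_tL^2(r\le R,\ r\,dr)}\lesssim R/c\quad\text{for all }R.\tag{B.1}
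$$

*The region $R\le r\le2R$, with $R\ge R_0$.* By a $TT^*$ argument, $\|F\|^2_{L^2_tL^\infty(R\le r\le2R)}\lesssim\int\sup_{r,r'\in[R,2R]}|\mathcal K|\,dt$, where
$$
\mathcal K(t,r,r')=\int e^{-itg(\varrho)}J_k(r\varrho)J_k(r'\varrho)\varphi(\varrho/N)^2\varrho\,d\varrho.
$$
By Bessel's integral, the product of the two Bessel functions is an average of unimodular multiples of $e^{i\varrho y}$ with $|y|\le4R$. For $|t|\gg R/c$, two integrations by parts give $|\mathcal K|\lesssim(ct)^{-2}$. These times contribute $O(1/(cR))$.

For $|t|\lesssim R/c$, we apply the stationary phase method to Bessel's integral. Uniformly for $x\ge2\langle k\rangle$,
$$
J_k(x)=x^{-1/2}\sum_\pm b_\pm(k/x)e^{\pm ix\Theta(k/x)}+O(x^{-3/2}),
$$
where $b_\pm$ and $\Theta$ are smooth on $[-1/2,1/2]$. The error terms are $O(R^{-2})$ in $\mathcal K$, and again contribute $O(1/(cR))$.

The main terms are oscillatory integrals whose amplitude has size and total variation $O(1/R)$. The second derivative of their phase is $-tg''+O(k^2/(RN^3))$. We bound them trivially by $N/R$ when $|t|\lesssim k^2/(c\gamma RN^2)$. For larger $|t|$, van der Corput's lemma gives $R^{-1}(|t|c\gamma/N)^{-1/2}$. Altogether,
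$$
\|F\|^2_{L^2_tL^\infty(R\le r\le2R)}\lesssim\frac Nc\Big(\frac{k^2}{\gamma N^2R^2}+\frac1{\sqrt{\gamma NR}}+\frac1{NR}\Big)\lesssim\frac Nc\Big(\frac{R_0}R\Big)^{1/2}.\tag{B.2}
$$

*Conclusion.* Summing over dyadic $R$ gives $\|F\|_{L^2_tL^\infty_r}\lesssim S_N$, uniformly in $k$. Orthogonality in $\theta$ yields the first estimate.

Interpolating between the $L^\infty_r$ and $L^2_r$ bounds in (B.1) and (B.2), we get
$$
\|F\|_{L^2_tL^8_r}\lesssim S_N^{3/4}\sum_{R\in2^{\mathbb N}R_0}\Big(\frac{R_0}R\Big)^{3/16}\Big(\frac Rc\Big)^{1/8}\lesssim\langle k\rangle^{1/8}\langle N\rangle^2\ell_N.
$$
The second estimate follows from the Cauchy–Schwarz inequality in $k$, since $\sum_k\langle k\rangle^{-7/4}<\infty$. ∎
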